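# A completeness dichotomy for timed concurrent constraint programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Boer, Gabbrielli and Meo gave a temporal logic and a compositional calculus for timed concurrent constraint programs (tccp). Their completeness theorem covers only computations that come to rest, and it assumes that every program's behaviour is definable. They left open whether the logic can be axiomatized or decided.

We prove relative completeness without the definability assumption and without fixpoint operators, also for non-terminating programs and liveness properties. It holds over every constraint system in which some constraint mentions a variable. The general theorem uses one extra atomic test on constraints, which the standard constraint systems do not need. For systems with at least three elements, completeness holds exactly when entailment has unbounded height. In that case the logic has no recursive axiomatization, and we determine exactly when it has one.

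## 1. Introduction

### Known results

The calculus of de Boer, Gabbrielli and Meo [1] is complete in the sense of Cook [2]. Valid assertions are taken as axioms, and the behaviour of each program is *assumed* to be definable. The authors note that describing recursion requires adding a fixpoint operator to the logic. In Hoare logic such an assumption cannot in general be dropped (Wand [3]). The semantics of [1] observes only computations that come to rest, so a controller that runs forever satisfies every specification. Axiomatizing and deciding the logic are left as open problems.

Later methods for tccp handle infinite behaviour but are incomplete. These include model checking with a user-supplied time bound [4] and abstract diagnosis [5]. For the different language ntcc, whose store is reset at each instant, relative completeness and decidability results are known for the locally independent fragment [6, 7]. For languages with such resets, equivalence of recursive programs is undecidable even over a finite domain [8].

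### New results

Let TL be the logic of [1]. It can say that a constraint $p$ does not mention $x$, by writing $\exists_xp=p$. Let TL⁺ add the atomic test "$p$ mentions only the variables $x_1,\dots,x_k$".

We consider two readings of programs and formulas, defined in Section 2. The *reactive* reading observes all infinite runs. The *resting* reading observes the computations of [1], with the last reaction repeated forever.

A constraint system $K$ is *proper* if some constraint mentions a variable. It has *unbounded height* if it contains arbitrarily long strictly increasing sequences. **Every proper system has unbounded height**, even over a two-element domain.

**Theorem 1.** Let $K$ have at least three elements. In either reading, the calculus of Section 3 is sound, and the following are equivalent for TL⁺:

- (a) $K$ has unbounded height.
- (b) The behaviour of every program is defined by a formula.
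- (c) Every true assertion $A\ \mathrm{sat}\ \varphi$ is derivable.

The same holds for TL if $K$ is conjunctive, first-order or locally finite.

These three classes, defined in Section 5, include Herbrand constraints, linear arithmetic, all constraint systems given by a first-order theory, and finite domains. In TL⁺, the formula in (b) is computed from the program and its variables, and is the same for all $K$ of unbounded height.

**Theorem 2.** If $K$ has unbounded height, the valid formulas of TL are not recursively enumerable. For countable $K$, with its elements named by constants, the following are equivalent:

- TL is recursively axiomatizable.
- TL is decidable.
- $K$ has bounded height, and the first-order theory of $(K,\le)$ with these constants is decidable.

**Theorem 3.** Over every proper $K$, the set of programs that produce no output when run in isolation is not recursively enumerable.

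Theorem 3 shows that no other assertion language able to state this invariant can avoid a non-effective oracle, even over finite domains.

### Scope

Reference [1] says that a finite sequence represents the infinite sequence obtained by repeating its last element. The resting reading follows this. The formal clause for $\exists X$ in [1], however, keeps the length of the sequence fixed. Call this the *fixed-length* reading. Theorems 2 and 3 hold in all three readings. I do not claim Theorem 1 for the fixed-length reading, because its witnesses may be longer than the computation. I also do not know whether the extra test of TL⁺ can be dropped for every $K$.

Obtaining completeness by arithmetic coding is classical [2, 9]. The difficulty here is that $K$ need have no numbers, pairs, negation or disjunction, and that the logic quantifies only over *increasing* sequences. The key step, Lemma 9, recovers a non-monotone sequence from one increasing and one decreasing sequence.

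## 2. Definitions

### Constraints

A *constraint system* is a join-semilattice $(K,\le,\sqcup)$ with least element $0$ (*true*) and at least two elements. Here $c\le d$ means that $d$ entails $c$. For variables from an infinite set there are monotone, commuting operators $\exists_x$ and diagonals $\delta_{xy}$, satisfying the axioms of [1]:

$$\exists_xc\le c,\qquad \exists_x(c\sqcup\exists_xd)=\exists_xc\sqcup\exists_xd,\qquad \delta_{xx}=0,$$

$$\delta_{xy}=\exists_z(\delta_{xz}\sqcup\delta_{zy})\quad(z\ne x,y),\qquad c\le\delta_{xy}\sqcup\exists_x(c\sqcup\delta_{xy})\quad(x\ne y).$$

One may take for $K$ either the finite constraints of a cylindric constraint system or the whole lattice. Stores and quantifiers both range over $K$.

Put $\mathrm{fv}(c)=\{x:\exists_xc\ne c\}$. The axioms give
$$\mathrm{fv}(c\sqcup d)\subseteq\mathrm{fv}(c)\cup\mathrm{fv}(d),\qquad \mathrm{fv}(\exists_xc)\subseteq\mathrm{fv}(c)\setminus\{x\},\qquad \mathrm{fv}(\delta_{xy})\subseteq\{x,y\}.$$
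If $x\notin\mathrm{fv}(g)$, then $g\le c$ iff $g\le\exists_xc$.

For disjoint, equally long tuples $\bar x,\bar y$ of distinct variables, put $D(\bar x,\bar y)=\bigsqcup_i\delta_{x_iy_i}$ and $c[\bar y/\bar x]=\exists_{\bar x}(c\sqcup D(\bar x,\bar y))$. Then

$$\exists_{\bar y}D(\bar x,\bar y)=0,\qquad c[\bar y/\bar x]\sqcup D(\bar x,\bar y)=c\sqcup D(\bar x,\bar y).\tag{1}$$

The first identity follows from $0=\delta_{xx}=\exists_y(\delta_{xy}\sqcup\delta_{yx})$, which gives $\exists_y\delta_{xy}=\exists_y\delta_{yx}=0$. The second follows by applying the last axiom to one coordinate at a time.

Suppose $\delta_{xy}=0$ for some $x\neq y$. The last axiom makes $\exists_x$ the identity. Then $\delta_{zx}=\exists_x\delta_{zx}=0$ for all $z\ne x$, so every $\exists_z$ is the identity. Hence in a proper system all $\delta_{xy}$ with $x\ne y$ are nonzero.

In a proper system, fix such diagonals on infinitely many disjoint pairs of variables and call them *flags*. Hiding a variable of a flag erases exactly that flag from a join of flags. Consequently, a join of flags entails only the flags that occur in it. In particular, a proper system has an infinite strictly increasing sequence.

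### Programs

Agents are given by

$$A::=\mathbf{tell}(g)\ \mid\ \sum_{j=1}^k\mathbf{ask}(g_j)\to A_j\ \mid\ \mathbf{now}\ g\ \mathbf{then}\ A\ \mathbf{else}\ A\ \mid\ A\parallel A\ \mid\ \exists x\,A\ \mid\ P.$$

The empty sum is $\mathbf{stop}$. Constraints written in programs have finitely many free variables. A program is an agent together with finitely many declarations $P::A_P$, one for each name used. Every call in a body $A_P$ is *guarded*, that is, it occurs under an $\mathbf{ask}$. As in [1], each call $p(x)$ has its own declaration, so we treat it as a name.

The transition $A\to_c(A',e)$ means that in store $c$ the agent becomes $A'$ and adds $e$. A *step* $A\Rightarrow_c(A',e)$ is either a transition (an *active* step) or, if $A$ has no transition in $c$, the *idle* step $(A',e)=(A,0)$. Write $\exists x\,A=\exists^0x\,A$. The transitions are:

- $\mathbf{tell}(g)\to_c(\mathbf{stop},g)$.
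- $\sum_j\mathbf{ask}(g_j)\to A_j$ moves to $(A_j,0)$ if $g_j\le c$.
- $\mathbf{now}\ g\ \mathbf{then}\ A\ \mathbf{else}\ B$ has as transitions the steps of $A$ if $g\le c$, and the steps of $B$ otherwise.
- $A\parallel B\to_c(A'\parallel B',e\sqcup e')$ if $A\Rightarrow_c(A',e)$, $B\Rightarrow_c(B',e')$, and at least one of these steps is active.
- $\exists^dx\,A\to_c(\exists^{d\sqcup e}x\,A',\ \exists_x(d\sqcup e))$ if $A\to_{d\sqcup\exists_xc}(A',e)$.
- $P$ has the transitions of $A_P$.

These are rules R1–R10 of [1], recording only what is added. In [1] a local store also retains $\exists_x$ of an earlier input. Since inputs increase, $\exists_xc$ absorbs this. By guardedness, every agent has a finite, nonempty set of steps in each store.

A *chain* is a nondecreasing map $\mathbb N\to K$. A *trace* is a pair of chains $(I,O)$ with $I_t\le O_t\le I_{t+1}$. A *run* of $A_0$ on this trace is a sequence of steps $A_t\Rightarrow_{I_t}(A_{t+1},e_t)$ with $O_t=I_t\sqcup e_t$.

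- In the **reactive reading**, $\mathrm{Beh}(A)$ is the set of traces on which $A$ has a run.
- In the **resting reading**, all chains, including quantified ones, are eventually constant. The runs defining $\mathrm{Beh}(A)$ must have only finitely many active steps.

### The logic

Terms $s$ are built from constraint variables and constants by $\sqcup$ and $\exists_x$. Formulas of TL are

$$\varphi::=s\le s\mid X(s)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists p\,\varphi\mid\exists X\,\varphi\mid\bigcirc\varphi\mid\varphi\,\mathcal U\,\varphi.$$

Here $p$ ranges over $K$ and $X$ over chains. The atom $X(s)$ means $s\le X_0$. Temporal operators shift all chains, and $\Diamond,\Box$ are defined as usual. The quantifier $\exists x\,\varphi$ of [1] is an abbreviation: it quantifies over copies of the free chains that have the same images under $\exists_x$. TL⁺ adds the atoms $\mathrm{fv}(p)\subseteq\bar x$.

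A formula is *valid* if it holds whenever $(I,O)$ is a trace. A *specification* has only $I,O$ free, and so defines a set $[\![\varphi]\!]$ of traces. The assertion $A\ \mathrm{sat}\ \varphi$ is true if $\mathrm{Beh}(A)\subseteq[\![\varphi]\!]$.

The current value of $X$ is the unique $p$ with $\forall q\,(X(q)\leftrightarrow q\le p)$. We may therefore use $X$ and $X'$ in terms for its current and next values.

Let L be the three-sorted logic with variables for times $(\mathbb N,\le)$, constraints and chains, with the operations and order of $K$, and with terms $X_t$. Let L⁺ add the test on free variables.

**Lemma 4.** TL and L translate effectively into each other in all three readings. So do TL⁺ and L⁺.

*Proof.* The semantics of TL can be written directly in L. A chain quantified at a later instant is extended backwards by zeros.

Conversely, put $\mathrm{on}(T)=\exists p\exists q\,(T(p)\wedge\neg\,p\le q)$. This says that the current value of $T$ is not $0$. Represent a time $t$ by a chain $T$ that first becomes nonzero at $t$, and relativize its quantifier to $\Diamond\mathrm{on}(T)$. Translate $s\le t$ by $\Box(\mathrm{on}(T)\to\mathrm{on}(S))$, and $X_t=p$ by $\neg\mathrm{on}(T)\,\mathcal U\,(\mathrm{on}(T)\wedge X=p)$. ∎

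## 3. The calculus

Put
$$\varphi\langle X,Y\rangle=\varphi[X/I,Y/O]\wedge\Box(X\le Y\le X').$$
From $A\ \mathrm{sat}\ \varphi$, $B\ \mathrm{sat}\ \psi$ and $A_j\ \mathrm{sat}\ \varphi_j$, the *structural rules* infer the following specifications.

| Agent | Specification |
|---|---|
| $\mathbf{tell}(g)$ | $O=I\sqcup g\ \wedge\ \bigcirc\Box(O=I)$ |
| $\sum_j\mathbf{ask}(g_j)\to A_j$ | $\Box w\ \vee\ w\,\mathcal U\bigvee_j(I(g_j)\wedge O=I\wedge\bigcirc\varphi_j)$, where $w$ is $O=I\wedge\bigwedge_j\neg I(g_j)$ |
| $\mathbf{now}\ g\ \mathbf{then}\ A\ \mathbf{else}\ B$ | $(I(g)\wedge\varphi)\vee(\neg I(g)\wedge\psi)$ |
| $A\parallel B$ | $\exists X,Y\,(\varphi\langle I,X\rangle\wedge\psi\langle I,Y\rangle\wedge\Box(O=X\sqcup Y))$ |
| $\exists x\,A$ | $\exists X,Y\,(\varphi\langle X,Y\rangle\wedge X=\exists_xI\wedge\Box(X'=Y\sqcup\exists_xI'\wedge O=I\sqcup\exists_xY))$ |

These are rules T1–T5 of [1], restated with equations between current values. The printed versions need small repairs. In T1, for example, the instance $p=\mathit{true}$ forces the told constraint to be *true*.

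There are two further rules.

**Consequence.** From $A\ \mathrm{sat}\ \varphi$ and the validity of $\varphi\to\psi$, infer $A\ \mathrm{sat}\ \psi$.

**Recursion.** Choose a specification $\varphi_P$ for each name. Suppose every $A_P\ \mathrm{sat}\ \varphi_P$ is derivable by the preceding rules from the hypotheses $Q\ \mathrm{sat}\ \varphi_Q$, where $Q$ ranges over all names. Infer every $P\ \mathrm{sat}\ \varphi_P$.

In the reactive reading, the recursion rule also requires each $S=[\![\varphi_P]\!]$ to be:

- *closed*: a trace belongs to $S$ if each of its finite prefixes is a prefix of a member of $S$;
- *receptive*: if $\sigma$ is empty or a prefix of a member of $S$, and $c$ entails the last output of $\sigma$ (if any), then some $\sigma\cdot(c,d)$ is a prefix of a member of $S$.

Both conditions are sentences of L, or of L⁺ for specifications in TL⁺. By Lemma 4 they are ordinary validity premises. Such conditions are familiar from assumption/guarantee reasoning [10].

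Both are needed. For $P::\mathbf{ask}(0)\to P$, omitting closedness would let us prove $\Diamond O(g)$ (compare [5, Example 4.6]). Omitting receptiveness would let us prove a contradiction. Only the induction hypotheses are restricted. The final specification is arbitrary.

Each structural rule defines a monotone operator on sets of traces.

**Lemma 5.** The behaviour of a compound agent is obtained by applying its operator to the behaviours of its components. Also $\mathrm{Beh}(P)=\mathrm{Beh}(A_P)$.

*Proof.* For tell, choice, conditionals and calls, this restates the transition rules. A run of $A\parallel B$ is a pair of runs with the same inputs, and its output is the join of their outputs. Each component gives a trace, since its output at time $t$ lies between $I_t$ and $O_t$.

For hiding, let $e_t$ be the additions of $A$. The local stores are $d_0=0$ and $d_{t+1}=d_t\sqcup e_t$. The inputs and outputs of $A$ are
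$$X_t=d_t\sqcup\exists_xI_t,\qquad Y_t=d_{t+1}\sqcup\exists_xI_t.$$
Thus $X_0=\exists_xI_0$ and $X_{t+1}=Y_t\sqcup\exists_xI_{t+1}$. Conversely, for any run of $A$ on $(X,Y)$, these two equations imply the displayed ones by induction.

In an active step, the outer output is $I_t\sqcup\exists_xd_{t+1}=I_t\sqcup\exists_xY_t$. The same expression is correct in an idle step, because then $d_{t+1}=d_t$ and, inductively, $\exists_xd_t\le I_t$. In the resting reading $d_t$ is eventually constant, so $X$ and $Y$ are too. ∎

This proof matches runs step by step. It therefore also applies to finite runs, and to components with arbitrary transition relations.

**Lemma 6.** The calculus is sound.

*Proof.* Only the recursion rule remains. Let $S_P=[\![\varphi_P]\!]$. Let $A[S]$ be the set computed by the structural operators when each call $Q$ is interpreted as $S_Q$. By induction on derivations, the premises give $A_P[S]\subseteq S_P$.

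*Resting reading.* We show by induction on $n$, for all $P$, that a trace lies in $S_P$ if $P$ has a run on it with no active step at any time $\ge n$. Decompose this run along $A_P$ by Lemma 5. Every call that is reached starts after an active ask step. Its run therefore has the same property for a smaller $n$, and its trace lies in the corresponding $S_Q$. So the original trace lies in $A_P[S]\subseteq S_P$.

*Reactive reading.* Turn each $S_Q$ into an auxiliary agent whose states are the prefixes of members of $S_Q$, starting from the empty prefix. In state $\sigma$ and store $c$, it may add any $d$ such that $\sigma\cdot(c,d)$ is a state, and move to that state. If $c$ does not entail the last output of $\sigma$, it moves to $(\mathbf{stop},0)$. This last case never arises on a trace.

By receptiveness, the auxiliary agent always has a transition. By closedness, its behaviour is $S_Q$. Let $A_P^S$ be $A_P$ with calls replaced by these agents. Lemma 5 gives
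$$\mathrm{Beh}(A_P^S)=A_P[S]\subseteq S_P.$$

We show by induction on $n$, for all $P$, that the trace of a length-$n$ run of $P$ is a prefix of a member of $S_P$. Decompose the run along $A_P$. By guardedness, the calls that are reached run for fewer than $n$ steps. By induction, their runs can be replaced by runs of the auxiliary agents with the same traces. This gives a length-$n$ run of $A_P^S$ with the original trace. Extend it forever by feeding each output back as the next input. The resulting trace lies in $S_P$, as required.

Closedness now gives $\mathrm{Beh}(P)\subseteq S_P$. ∎

**Lemma 7.** In Theorem 1, (b) implies (c).

*Proof.* Let $\chi_A$ define $\mathrm{Beh}(A)$. By Lemma 5 and structural induction, each $A\ \mathrm{sat}\ \chi_A$ is derivable from the hypotheses $P\ \mathrm{sat}\ \chi_P$. Moreover, $\chi_{A_P}\to\chi_P$ is valid.

In the reactive reading, $\mathrm{Beh}(P)$ is receptive because every agent has a step in every store. It is closed by finite branching and König's lemma. So in both readings the recursion rule discharges the hypotheses. Finally, if $A\ \mathrm{sat}\ \varphi$ is true, then $\chi_A\to\varphi$ is valid, and consequence applies. ∎

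## 4. Arithmetic from chains

**Lemma 8.** If $K$ has unbounded height, the relations $a+b=c$ and $ab=c$ on times are definable in L, in all three readings. The definitions use no constants or operations of $K$.

*Proof.* Let $E,F$ be chains with $E_0<\dots<E_n$. They code a partial function on $\{0,\dots,n\}$, given by $f(i)=j$ iff $F_i=E_j$. For $b\le n$, every nondecreasing $f:\{0,\dots,b\}\to\{0,\dots,n\}$ is a restriction of a coded function. To see this, choose $E$ by unbounded height, constant after $n$, and put $F_i=E_{f(\min(i,b))}$.

Now $a+b=c$ iff some coded $f$ satisfies
$$f(0)=a,\qquad f(i+1)=f(i)+1\quad(i<b),\qquad f(b)=c.$$
Zero and successor are definable from the order. For multiplication, use $f(0)=0$ and $f(i+1)=f(i)+a$ instead. In both cases $n=\max(b,c)$ suffices, so the definitions also work at fixed length. ∎

In the reactive and resting readings, we can therefore use every computable relation on times, and code finite syntactic objects by times. Sections 5 and 6 concern these two readings and assume unbounded height.

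## 5. Evaluating constraint expressions inside the logic

Arithmetic describes the syntax of a computation. We must also connect that syntax with actual elements of $K$. Fix a finite tuple $\bar z$ of variables.

**Lemma 9 (two-chain coding).** Let $b_0,\dots,b_N$ have free variables in $\bar z$, and suppose that $\sigma=\exists_{\bar z}b_i$ is independent of $i$. Choose pairwise disjoint fresh copies $\bar y_0,\dots,\bar y_N$ of $\bar z$, and let $\bar y$ list them all. Put
$$Y_t=\bigsqcup_{i\le t}D(\bar z,\bar y_i),\qquad W_t=\bigsqcup_{i\ge t}b_i[\bar y_i/\bar z].$$
Then $Y_t$ is nondecreasing, $W_t$ is nonincreasing, and
$$\exists_{\bar y}(Y_t\sqcup W_t)=b_t\qquad(0\le t\le N).$$
In particular, $b_t$ is the greatest $p\le Y_t\sqcup W_t$ with $\mathrm{fv}(p)\subseteq\bar z$.

*Proof.* By (1),
$$Y_t\sqcup W_t=b_t\ \sqcup\ \bigsqcup_{i\le t}D(\bar z,\bar y_i)\ \sqcup\ \bigsqcup_{i>t}b_i[\bar y_i/\bar z].$$
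Each tuple $\bar y_i$ now occurs in only one joinand, so it can be eliminated there. For $i\le t$ the result is $0$. For $i>t$ it is $\exists_{\bar z}b_i=\sigma\le b_t$. This proves the equation. If $p\le Y_t\sqcup W_t$ and $\mathrm{fv}(p)\subseteq\bar z$, then $p=\exists_{\bar y}p\le b_t$. ∎

We now define the three classes in Theorem 1.

**Conjunctive systems.** Here $p\le q$ implies $\mathrm{fv}(p)\subseteq\mathrm{fv}(q)$, unless $q$ is *false*, meaning a greatest element with no free variables. Two examples are:

- *Finite systems of linear equations and inequalities over $\mathbb Q$ or $\mathbb R$.* Suppose a satisfiable $q$ entails $p$ and does not mention $y$. Then $p$ holds along a whole line in direction $y$, so all its $y$-coefficients vanish.
- *Herbrand constraints*, that is, existentially quantified finite systems of equations over finite trees with at least two symbols. In the same situation, write the solutions of $p$ as $(\bar x,y)=(\bar s(\bar u),t(\bar u))$. For some value of $\bar x$, every value of $y$ is possible. So $t$ is a parameter that does not occur in $\bar s$, and $y\notin\mathrm{fv}(p)$.

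**First-order systems.** Here $K$ consists of all first-order formulas with equality over some signature, modulo an arbitrary consistent theory.

**Locally finite systems.** Here any finitely many constraints with finitely many free variables generate a finite set under $\sqcup$ and the $\exists_x$. Any system of relations over a fixed finite domain is an example.

Fix a finite set $G$ of constraints with free variables in $\bar z$. An *expression* $\tau$ is built from $G$ by $\sqcup$ and by $\exists_z$ for $z$ in $\bar z$. Write $\mathrm{val}(\tau)\in K$ for its value.

**Proposition 10.** The relation $p=\mathrm{val}(\tau)$, between a constraint and the code of an expression, is definable in L⁺. It is definable in L if $K$ is conjunctive, first-order or locally finite.

*Proof.* If $K$ is locally finite, then $\mathrm{val}$ has finite range and is computed from finite tables. Lemma 8 applies, using one constant for each value.

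For the other cases, list the subexpressions of $\tau$ as $\tau_0,\dots,\tau_N=\tau$. Call $b_0,\dots,b_N$ a *majorant* of $\tau$ if:

- $b_i\ge g$ whenever $\tau_i$ is a constant $g$;
- $b_i\ge b_j\sqcup b_k$ whenever $\tau_i=\tau_j\sqcup\tau_k$;
- $b_i\ge\exists_zb_j$ whenever $\tau_i=\exists_z\tau_j$.

By induction, every majorant satisfies $b_N\ge\mathrm{val}(\tau)$.

Say that a formula $\theta(i,q)$ with parameters *codes* $b_0,\dots,b_N$ if, for some values of the parameters, each $b_i$ is the unique $q$ with $\theta(i,q)$. It suffices to find one $\theta$ with the following property:

> (∗) Whenever $p\not\le\mathrm{val}(\tau)$, the formula $\theta$ codes a majorant of $\tau$ with $p\not\le b_N$.

Given (∗), we have $p\le\mathrm{val}(\tau)$ iff $p\le b_N$ for every coded majorant. This is expressible by quantifying over the parameters and using Lemma 8. Then $\mathrm{val}(\tau)$ is the greatest such $p$.

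*Arbitrary $K$, in L⁺.* Put $\sigma=\exists_{\bar z}\mathrm{val}(\tau)$ and $b_i=\mathrm{val}(\tau_i)\sqcup\sigma$. Since $\sigma$ has no free variables, this is a majorant, and $b_N=\mathrm{val}(\tau)$.

The constraint $\exists_{\bar z}\mathrm{val}(\tau_i)$ can only increase from a subexpression to its parent. Hence $\exists_{\bar z}b_i=\sigma$ for every $i$, and Lemma 9 applies. Put $Z_j=W_{N-j}$, and extend $Y$ and $Z$ constantly after $N$. Both are chains. So (∗) holds for the formula
$$\text{“}q\text{ is the greatest constraint with }\mathrm{fv}(q)\subseteq\bar z\text{ and }q\le Y_i\sqcup Z_{N-i}\text{”}.$$

*Conjunctive $K$.* Apply Lemma 9 twice to the same majorant, with disjoint sets of fresh variables. This gives $U_i=Y_i\sqcup Z_{N-i}$ and $\tilde U_i=\tilde Y_i\sqcup\tilde Z_{N-i}$, both above $b_i$.

If either is *false*, then so is $b_i$, by Lemma 9. Otherwise, every common lower bound has its free variables in $\mathrm{fv}(U_i)\cap\mathrm{fv}(\tilde U_i)\subseteq\bar z$, and so lies below $b_i$. In both cases $b_i$ is the greatest lower bound of $U_i$ and $\tilde U_i$. This description is a formula of L, and we take it as $\theta$.

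*First-order $K$.* Negation and finite disjunction are complement and greatest lower bound, so they are definable from $\le$. Write $\bar z=z_1\dots z_r$. The parameters of $\theta$ are a constraint $w$, chains $X^1,\dots,X^r$, and a number coding finite sets $S_0,\dots,S_N\subseteq\mathbb N^r$. Let $\theta(i,q)$ say that $q$ equals

$$b_i=w\wedge\bigvee_{\bar\jmath\in S_i}\ \bigwedge_{l=1}^r\big(X^l_{j_l}\wedge\neg X^l_{j_l+1}\big).\tag{2}$$

The disjunction is the greatest lower bound of a definable set, so $\theta$ is a formula of L.

Suppose $p\not\le\mathrm{val}(\tau)$. Choose a model $M$ of the theory and an assignment satisfying $\mathrm{val}(\tau)\wedge\neg p$. The expression $\tau$ uses only conjunction and existential quantification. So there are distinct $m_0,\dots,m_k\in M$, including the values of $\bar z$, such that $\tau$ remains true when its quantifiers range over these elements only. The constants in $G$ keep their meaning in $M$.

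Let $S_i\subseteq\{0,\dots,k\}^r$ index the tuples that satisfy $\tau_i$ in this restricted sense. Choose variables $y_0,\dots,y_k$ outside $\bar z$ and $\mathrm{fv}(p)$. Let $w$ say that they are distinct and satisfy every instance $g(y_{j_1},\dots,y_{j_r})$, with $g\in G$, that holds of the corresponding elements of $M$. Put
$$X^l_j=\bigwedge_{h<j,\ h\le k}z_l\ne y_h.$$
Under $w$, and for $j\le k$, the formula $X^l_j\wedge\neg X^l_{j+1}$ is equivalent to $z_l=y_j$. Thus (2) says that $w$ holds and that $\bar z$ is one of the tuples indexed by $S_i$.

This sequence is a majorant. The condition for constants follows from the choice of $w$. The condition for joins follows because $S_i$ is then an intersection. For $\tau_i=\exists_{z_l}\tau_j$, each tuple of $S_i$ becomes a tuple of $S_j$ on changing coordinate $l$, and $w$ does not mention $z_l$.

Finally, set $y_j=m_j$ in the chosen assignment. It then satisfies $b_N\wedge\neg p$, which proves (∗). ∎

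## 6. Every behaviour is definable

We prove that (a) implies (b) in Theorem 1. Fix a program with initial agent $A$. Let $\bar x$ list the variables that it hides or that are free in its constraints. Take a disjoint copy $\bar u$, and put $D=D(\bar x,\bar u)$. We use Proposition 10 with $\bar z=\bar x\bar u$ and with $G$ consisting of $0$, $D$ and the program's constraints.

**Symbolic runs.** In the transition rules, every addition and every local store is the value of an expression in $0$ and the program's constraints. The input $c$ affects a step only through *tests*
$$g\le\lambda(c).$$
Here $g$ is a guard, and $\lambda$ is a possibly empty composition of maps $v\mapsto d\sqcup\exists_xv$, with $d$ a local store and $x$ in $\bar x$.

Represent local stores by expressions. By recursion on the transition rules, we can compute a finite list of the possible steps of an agent. Each entry gives a Boolean combination of tests under which the step is available, the successor agent, the added expression, and whether the step is active. The idle step is available exactly when no transition is. Guardedness makes the recursion terminate.

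Iterating, we compute for each $n$ a finite list of *symbolic runs* $(\Gamma_t,e_t)_{t<n}$, with each step marked active or idle. The agent $A$ has a run on the first $n$ instants of $(I,O)$ iff some listed run *matches* them, meaning that

$$\Gamma_t(I_t)\quad\text{and}\quad O_t=I_t\sqcup\mathrm{val}(e_t)\qquad\text{for all }t<n.\tag{3}$$

**Tests on arbitrary inputs.** For any $c\in K$, put $c^*=(\exists_{\bar u}c)[\bar u/\bar x]$. We claim that

$$g\le\lambda(c)\iff g\le\lambda(D)\sqcup c^*.\tag{4}$$

Neither $g$ nor the local stores mention $\bar u$. Hence $\lambda$ commutes with $\exists_{\bar u}$, and the truth of $g\le\lambda(v)$ depends only on $\exists_{\bar u}v$. By (1),
$$\exists_{\bar u}(D\sqcup c^*)=\exists_{\bar u}(D\sqcup\exists_{\bar u}c)=\exists_{\bar u}c.$$
So we may replace $c$ by $D\sqcup c^*$ in the test. Since $c^*$ does not mention $\bar x$, we have $\lambda(D\sqcup c^*)=\lambda(D)\sqcup c^*$. This proves (4).

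Now $c^*$ is a fixed term in $c$, and $\lambda(D)$ is the value of an expression computable from the test. By Lemma 8 and Proposition 10, condition (3) is therefore a single formula in $I$, $O$ and the code of a symbolic run.

**The defining formula.** In the reactive reading, König's lemma shows that $(I,O)\in\mathrm{Beh}(A)$ iff, for every $n$, some listed run of length $n$ matches.

In the resting reading, $(I,O)\in\mathrm{Beh}(A)$ iff there is an $n$ such that some listed run of length $n+1$ matches, its last step is idle, and $I_t=O_t=I_n$ for all $t\ge n$.

Both conditions are formulas of L⁺, and of L for the three special classes. Lemma 4 turns them into specifications. ∎

## 7. Bounded height, and the proof of Theorem 2

**Lemma 11.** Let $K$ have bounded height. Every formula of L⁺ without free chain variables is effectively equivalent to a Boolean combination of first-order formulas about the time order and first-order formulas about $(K,\le)$ with constants.

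*Proof.* Such a $K$ is not proper. So all $\exists_x$ are identities, and all tests on free variables are true. The operation $\sqcup$ is definable from $\le$.

For some fixed $h$, every chain changes value at most $h$ times. Replace each chain variable by $h+1$ nondecreasing constraints and $h$ nondecreasing switching times. After a case split on which interval contains $t$, each term $X_t$ becomes one of these constraint variables. No atom now mixes the two sorts. Separate them by induction on the formula, distributing each existential quantifier over a disjunctive normal form. ∎

**End of the proof of Theorem 1.** It remains to show that completeness fails at bounded height. Since $K$ is a semilattice with at least three elements, it contains elements $0<a<b$. Declare

$$P::\ \big(\mathbf{ask}(0)\to\mathbf{tell}(a)\big)+\big(\mathbf{ask}(0)\to\mathbf{ask}(0)\to P\big),$$

$$Q::\ \mathbf{now}\ a\ \mathbf{then}\ \mathbf{stop}\ \mathbf{else}\ \mathbf{ask}(0)\to\big(\mathbf{now}\ a\ \mathbf{then}\ \mathbf{tell}(b)\ \mathbf{else}\ \mathbf{ask}(0)\to Q\big).$$

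The agent $P$ tells $a$ at an odd time of its choice, or never. The agent $Q$ tells $b$ exactly when its input first entails $a$ at an odd time. Hence $P\parallel Q$ satisfies
$$\varphi=\Box\big((O(a)\wedge\neg I(a))\to\bigcirc(O=I)\big).$$
Indeed, the antecedent can hold only when $P$ tells $a$. The input then first entails $a$ at the next instant, which is even, and neither agent adds anything further.

A derivation of $P\parallel Q\ \mathrm{sat}\ \varphi$ must end with the parallel rule followed by consequences. Let its premises be $P\ \mathrm{sat}\ \varphi_1$ and $Q\ \mathrm{sat}\ \varphi_2$. They are true by soundness.

Let $I^n$ be $0$ up to time $n$, $a$ at time $n+1$, and $b$ afterwards. Let $X^n$ agree with $I^n$ except that $X^n_n=a$. Let $Y^n$ agree with $I^n$ except that $Y^n_{n+1}=b$. In both readings,
$$(I^n,X^n)\in\mathrm{Beh}(P)\text{ for odd }n,\qquad (I^n,Y^n)\in\mathrm{Beh}(Q)\text{ for even }n.$$

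These chains are definable from $n$, $a$ and $b$. By Lemma 11, the sets $\{n:(I^n,X^n)\models\varphi_1\}$ and $\{n:(I^n,Y^n)\models\varphi_2\}$ are first-order definable in $(\mathbb N,\le)$. Such sets are finite or cofinite. Both are infinite, so some $n$ lies in both.

For this $n$, the trace $(I^n,X^n\sqcup Y^n)$ satisfies the conclusion of the parallel rule but violates $\varphi$. So no derivation exists. Together with Lemmas 6 and 7 and Section 6, this proves Theorem 1. ∎

**Proof of Theorem 2.** Suppose $K$ has unbounded height. Write a Diophantine equation over $\mathbb N$ as a system of equations of the forms $u=1$, $u+v=w$ and $uv=w$. By Lemmas 4 and 8, we can compute a TL formula saying that no times solve this system. In each of the three readings, the formula is valid iff the equation has no solution. By Matiyasevich's theorem [11], the unsolvable equations are not recursively enumerable. Hence neither are the valid formulas.

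Suppose $K$ has bounded height. The first-order theories of $(\mathbb N,\le)$ and of finite linear orders are decidable. Lemma 11 therefore decides validity relative to the first-order theory of $K$ with constants. Conversely, sentences of that theory are TL formulas. If validity is recursively enumerable, this complete theory is recursively enumerable, and so decidable. ∎

In the resting and reactive readings, Lemma 8 in fact reduces all of true first-order arithmetic to validity. For proper $K$ in the reactive reading, true second-order arithmetic reduces to validity as well, because every subset of $\mathbb N$ has the form $\{t:X_t\ne X_{t+1}\}$.

## 8. Proof of Theorem 3

The property in Theorem 3 is the fixed invariant $\Box(I=0\to O=0)$. Over a finite domain, a local variable can be refined only boundedly often, so we store numbers in delays.

A *unary conjunctive grammar in binary normal form* has rules
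$$N\to1\qquad\text{and}\qquad N\to B_1C_1\,\&\cdots\&\,B_rC_r.$$
It defines the least sets $L(N)$ of positive integers closed under these rules. A rule of the first kind puts $1$ in $L(N)$. A rule of the second kind puts $n$ in $L(N)$ if $n\in L(B_i)+L(C_i)$ for every $i$.

Emptiness of $L(S)$, for the start symbol $S$, is undecidable (Jeż and Okhotin [12], with the effective normal form of [13]). Nonemptiness is recursively enumerable, so emptiness is not.

Given a grammar, take $2R+1$ flags, where $R$ bounds the number of conjuncts in a rule. For each nonterminal $N$ and each of these flags $f$, declare $N^f$ to be a sum with one branch for each rule for $N$. The branch for $N\to1$ is $\mathbf{ask}(0)\to\mathbf{tell}(f)$. For a rule of the second kind, choose distinct flags $g_1,h_1,\dots,g_r,h_r$ different from $f$, and use the branch

$$\mathbf{ask}(0)\to\exists\bar g\,\bar h\ \Big(W\ \parallel\ \big\Vert_{i=1}^r\big(B_i^{g_i}\parallel\mathbf{ask}(g_i)\to C_i^{h_i}\big)\Big).$$

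The quantifier hides the variables of these $2r$ flags. The watcher $W$, declared separately for each branch, is

$$\begin{aligned}W::\ &\mathbf{now}\ h_1\sqcup\dots\sqcup h_r\ \mathbf{then}\ \mathbf{tell}(f)\ \mathbf{else}\\ &\mathbf{now}\ h_1\ \mathbf{then}\ \mathbf{stop}\ \mathbf{else}\ \cdots\ \mathbf{now}\ h_r\ \mathbf{then}\ \mathbf{stop}\ \mathbf{else}\ \mathbf{ask}(0)\to W.\end{aligned}$$

It tells $f$ exactly when all the $h_i$ first appear simultaneously.

In isolation, all stores are joins of flags. A call $N^f$ tests only flags that it has hidden, and it exports only $f$. The subcalls therefore do not interfere with one another. Say that a call started at time $s$ *signals after $T$* if it first adds $f$ in step $s+T-1$, so that $f$ becomes visible at time $s+T$.

**Claim.** $N^f$ can signal after $T$ iff $T=5n-3$ for some $n\in L(N)$. Once it has signalled, all its components have stopped.

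We use induction on $T$. A branch of the first kind signals after $2=5\cdot1-3$.

In a branch of the second kind, suppose that $B_i^{g_i}$ signals after $T_i$ and $C_i^{h_i}$ signals after $T_i'$. Then $g_i$ appears at time $s+1+T_i$, the call $C_i^{h_i}$ starts at $s+2+T_i$, and $h_i$ appears at $s+2+T_i+T_i'$. So the branch signals after $T$ iff all its subcalls signal and
$$T=T_i+T_i'+3\qquad\text{for every }i.$$
By induction, the possible values are $T_i=5n_i-3$ and $T_i'=5n_i'-3$, with $n_i\in L(B_i)$ and $n_i'\in L(C_i)$. The condition becomes $T=5(n_i+n_i')-3$ for every $i$, which is exactly the grammar rule. When the watcher tells $f$, all subcalls have stopped, and the watcher stops too. This proves the claim.

Thus $S^f$ can produce output in isolation iff $L(S)\ne\emptyset$, and a run that does so comes to rest. In each reading,
$$S^f\ \mathrm{sat}\ \Box(I=0\to O=0)\quad\text{iff}\quad L(S)=\emptyset.$$
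The set of programs satisfying this invariant is therefore not recursively enumerable. ∎
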